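\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\P{\mathbf{P}}
\def\b{\mathcal{B}}
\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Decay Rates of Steklov Eigenfunctions\\ for the Magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenfunctions of the Dirichlet-to-Neumann map for $(D+\beta\A)^2$ in a bounded Lipschitz domain. With no finite-type condition on $\B=\nabla\times\A$, we prove pointwise decay in an anisotropic Agmon distance, which strengthens a theorem of Z.~Shen. We then determine the best decay rate that holds for all eigenfunctions as $\beta\to\infty$. In three dimensions, at almost every point where $\B\neq0$, the exponent is asymptotic to $\sqrt\beta\int|\B|^{1/2}ds$, the integral being taken along the field line to the boundary. For non-vanishing fields in the plane, the optimal exponent is of order $\sqrt{\beta\log\beta}$ in the smooth class, $\beta^{s/(2s-1)}$ in the Gevrey class of order $s$, and $\beta$ in the analytic class. These results extend to fields of maximal rank in every dimension.

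\medskip
\noindent{\it MR (2020) Subject Classification}: 35P20; 35Q40; 35B40.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, and let $D=-i\nabla$. Fix an integer $k\ge0$ and a potential $\A\in C_0^{k+2}(\R^d;\R^d)$. Every potential in $C^\infty(\overline\Omega;\R^d)$ has such an extension. We regard $\B=\nabla\times\A$ as a closed $2$-form or as the antisymmetric matrix $B_{jl}=\partial_jA_l-\partial_lA_j$, and $|\B|$ denotes its operator norm. This paper concerns the weak solutions $u\in H^1(\Omega;\C)$, $u\neq0$, of the Steklov problem
\begin{equation}\label{eigen}
\left\{
\aligned
(D+\beta\A)^2u&=0&\quad&\text{in }\Omega,\\
n\cdot i(D+\beta\A)u&=\lambda u&\quad&\text{on }\partial\Omega,
\endaligned
\right.
\end{equation}
where $\beta>0$, $\lambda\ge0$, and $n$ is the outward unit normal. Their traces are the eigenfunctions of the magnetic Dirichlet-to-Neumann map, a self-adjoint operator on $L^2(\partial\Omega)$ with compact resolvent \cite{Elst}.

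For the Dirichlet and Neumann realizations of $(D+\beta\A)^2$, localization in a strong field is a classical subject; see \cite{Montgomery,HM,FH,Raymond}. The study of \eqref{eigen} is recent. Its lowest eigenvalue was investigated in \cite{CGHP,HKN,Shen-1}, and the decay of its eigenfunctions by Shen \cite{Shen}. Put
\begin{equation}\label{m}
m(x)=\max_{|\alpha|\le k}\big(\beta|\partial^\alpha\B(x)|\big)^{\frac1{|\alpha|+2}}.
\end{equation}
Suppose that $\B$ is of finite type, in the sense that $m>0$ on $\overline\Omega$. The main theorem of \cite{Shen} states that for large $\beta$,
\begin{equation}\label{Shen}
|u(x)|\le C\lambda^{\frac{d-1}2}\exp\big\{-\e\,d_m(x,\partial\Omega\cap\{m\le T\lambda\})\big\}\|u\|_{L^2(\partial\Omega)},
\end{equation}
where $d_m$ is the distance for the length element $m\,ds$, $\e$ is small and $T$ is large. To our knowledge this is the strongest decay estimate available for \eqref{eigen}. Our purpose is to remove the finite-type condition, and to replace $\e d_m$ by a distance that gives the true rate.

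We need three more quantities. Let $b(x)$ be the sum of the positive eigenvalues of $i\B(x)$; thus $b=|\B|$ if $d\le3$. Let
\[
\mu=1+\Big(\beta\max_{|\alpha|=k+1}\|\partial^\alpha\B\|_\infty\Big)^{\frac1{k+3}}.
\]
Finally, with $\b(x,r)$ denoting a ball, let
\begin{equation}\label{nu}
\rho(x)=\sup\Big\{r\le\dist(x,\partial\Omega):\ 2r\sup_{\b(x,r)}|\nabla\B|\le|\B(x)|\Big\},\qquad
\nu(x)=\beta|\B(x)|\rho(x)^2,
\end{equation}
where $|\nabla\B|=\sup_{|e|=1}|\partial_e\B|$. The number $\nu(x)$ measures the flux through the largest ball about $x$ on which the field is roughly constant. Given constants $\e,\delta,T,N$, we define $F=\max(F_1,F_2,F_3)$, where
\begin{equation}\label{F}
\aligned
F_1(x,v)&=\e\,m(x)|v|&&\text{if }m(x)\ge T\mu,\\
F_2(x,v)&=(1-\delta)\sqrt{\beta b(x)}\,|v|&&\text{if }\nu(x)\ge N,\\
F_3(x,v)&=\e\sqrt{\frac{\beta\log\nu(x)}{|\B(x)|}}\;|\B(x)v|&&\text{if }\nu(x)\ge N,
\endaligned
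\end{equation}
and each $F_j$ is zero when its condition fails. Let $d_F(x,y)$ be the infimum of $\int F(\gamma,\gamma')\,dt$ over Lipschitz curves joining $x$ to $y$ in $\overline\Omega$. The well is
\[
W=\big\{x\in\partial\Omega:\ m(x)\le T\max(\lambda,\mu)\big\}.
\]

\begin{thm}\label{thm-1}
Let $0<\delta<1/2$. There exist $C,T,\e>0$, depending only on $\Omega$ and $k$, and $N>1$, depending also on $\delta$, with the following property. For every $\A\in C_0^{k+2}(\R^d;\R^d)$, every $\beta>0$ and every solution $u$ of \eqref{eigen}, the set $W$ is nonempty and
\begin{equation}\label{main}
|u(x)|\le C(1+\lambda)^{\frac{d-1}2}\exp\{-d_F(x,W)\}\,\|u\|_{L^2(\partial\Omega)}\qquad\text{for }x\in\overline\Omega.
\end{equation}
\end{thm}

If $\B$ is of finite type and $\beta$ is large, then $m\ge c\beta^{1/(k+2)}>T\mu$ on $\overline\Omega$. In this case $W=\partial\Omega\cap\{m\le T\lambda\}$ and $\lambda\ge1$, so the term $F_1$ alone gives \eqref{Shen}. The other two terms are new. The term $F_2$ carries the sharp constant. Because of $F_3$, it costs an extra factor $\sqrt{\log\beta}$ to move in a direction outside the kernel of $\B$.

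To discuss optimality, we introduce the best constant at a point $x\in\Omega$,
\begin{equation}\label{S}
S_\beta(x)=\sup\frac{|u(x)|}{(1+\lambda)^{\frac{d-1}2}\|u\|_{L^2(\partial\Omega)}},
\end{equation}
where the supremum runs over all solutions $(\lambda,u)$ of \eqref{eigen}. Its behavior depends on the parity of $d$.

Suppose that $d=2n+1$. Let $Y$ be the divergence-free vector field defined by $\iota_Y\,dx=\B\wedge\dots\wedge\B$, with $n$ factors. If $d=3$, then $Y=\operatorname{curl}\A$. We have $Y(x)\ne0$ exactly when $\B(x)$ has rank $d-1$, and then $Y(x)$ spans its kernel. For $x$ in the open set $U=\Omega\cap\{Y\neq0\}$, the point $x$ divides its maximal field line in $U$ into two halves $\gamma_\pm$, which may be infinite or periodic. Set
\[
L(x)=\min_\pm\int_{\gamma_\pm}\sqrt{b}\,ds\in(0,\infty].
\]

\begin{thm}\label{thm-2}
Let $d$ be odd and $\A\in C_0^2(\R^d;\R^d)$. Then
\begin{equation}\label{exact}
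\lim_{\beta\to\infty}\frac{\log S_\beta(x)}{\sqrt\beta}=-L(x)\qquad\text{for a.e. }x\in U.
\end{equation}
More precisely, the upper limit is at most $-L(x)$ for every $x\in U$. Equality \eqref{exact} holds if $L(x)=\infty$, or if a half line realizing $L(x)$ ends at a point of $\partial\Omega\cap\{Y\ne0\}$ and leaves $\overline\Omega$ immediately afterwards.
\end{thm}

For a field of finite type in $\R^3$, the set $\Omega\setminus U$ is null. Thus \eqref{exact} identifies the exponent almost everywhere in $\Omega$.

In even dimensions, a field of maximal rank is invertible. At a point where $\B$ is invertible, \eqref{main} gives $S_\beta(x)\le C\exp(-c_x\sqrt{\beta\log\beta})$ for large $\beta$. The exact order depends on the regularity of $\B$. We say that $\B$ is Gevrey of order $s\ge1$ if $|\partial^\alpha\B|\le C_0^{|\alpha|+1}(|\alpha|!)^s$ in $\Omega$ for all $\alpha$.

\begin{thm}\label{thm-3}
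Let $d$ be even and let $\B$ be invertible on $\overline\Omega$. Suppose that either
\begin{enumerate}
\item[(a)] $\A\in C^\infty$ and $\omega(\beta)=K\sqrt{\beta\log\beta}$, where $K\ge1$ is arbitrary, or
\item[(b)] $\B$ is Gevrey of order $s\ge1$ and $\omega(\beta)=\beta^{\frac s{2s-1}}$.
\end{enumerate}
Then, for $\beta>\beta_0$, $x\in\Omega$ and $t=\dist(x,\partial\Omega)$,
\begin{equation}\label{even}
S_\beta(x)\le C\exp\big\{-c\min(\beta t^2,\,\omega(\beta)t)\big\}.
\end{equation}
The constants depend on $\Omega$, $\B$ and $s$, and only $\beta_0$ depends on $K$. In particular, if $\B$ is analytic, the decay is Gaussian: $S_\beta(x)\le Ce^{-c\beta t^2}$.
\end{thm}

\begin{thm}\label{thm-4}
Let $d$ be even and $x\in\Omega$.
\begin{enumerate}
\item[(a)] If $h(\beta)\to\infty$, there is a smooth invertible field for which $S_\beta(x)\ge\exp\{-h(\beta)\sqrt{\beta\log\beta}\}$ along a sequence $\beta\to\infty$.
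\item[(b)] If $s\ge1$, there is an invertible Gevrey field of order $s$ for which $S_\beta(x)\ge\exp\{-C\beta^{\frac s{2s-1}}\}$ along a sequence $\beta\to\infty$.
\end{enumerate}
\end{thm}

Some questions remain open. Our lower bounds concern the supremum \eqref{S}, and not the ground state by itself. We do not optimize the constant $T$ in the well. At points where the rank of $\B$ is not maximal, we have no general lower bound; see, however, the last example in Section \ref{sec-7}.

The closest precedents for Theorems \ref{thm-3} and \ref{thm-4} come from complex geometry. For Bergman kernels of positive line bundles, Christ proved that $\sqrt{\beta\log\beta}$ is the optimal order of off-diagonal decay for smooth metrics \cite{Christ-2,Christ-3}, and Hezari and Xu obtained upper bounds of the form \eqref{even} for Gevrey metrics \cite{HX}. We borrow from \cite{Christ-3} the scheme of replacing the coefficients by Taylor polynomials on a small ball and iterating the resulting local bound. The use of complex resonances of a one-dimensional problem to produce slow decay also goes back to \cite{Christ-1,Christ-2}. For analytic invertible fields, a bound $e^{-c\beta}$ at a fixed distance from the boundary can be deduced from the analytic hypoellipticity theorems of Tartakoff and Treves \cite{Tartakoff,Treves}. We need a uniform version, which we prove directly. Gaussian decay for other magnetic problems was established in \cite{Erdos,Nakamura,GRV}, and Darboux coordinates are combined with phase-space weights in \cite{GRV}.

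The paper is organized as follows. Section \ref{sec-2} collects the properties of $m$ and $\nu$. In Section \ref{sec-3} we prove two local estimates, one at the scale $1/m$ and one on balls of large flux. In Section \ref{sec-4} we deduce Theorem \ref{thm-1} by examining a maximum point of $|u|e^{d_F}$; no weighted $L^2$ estimate is needed. The lower bound in Theorem \ref{thm-2} is proved in Section \ref{sec-5}, using a weight whose slope along a field line lies in the first gap between Landau levels. Theorem \ref{thm-3} is proved in Section \ref{sec-6}, and Theorem \ref{thm-4} in Section \ref{sec-7}, together with two further examples.

\section{The local scales}\label{sec-2}

By a \emph{solution} in an open set we mean a weak solution of $(D+\beta\A)^2u=0$, with no boundary condition. We shall use the following standard facts; see \cite{AHS,Shen-2}. Kato's inequality $-\Delta|u|\le|(D+\beta\A)^2u|$ shows that the modulus of a solution is subharmonic. Solutions satisfy the Caccioppoli inequality with a constant independent of $\beta\A$. Since the Poisson kernel of $\Omega$ is square integrable \cite{Dahlberg}, the quantity
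\begin{equation}\label{p}
p_\beta(x)=\sup\big\{|v(x)|:\ v\in H^1(\Omega)\text{ is a solution and }\|v\|_{L^2(\partial\Omega)}\le1\big\}
\end{equation}
is bounded on compact subsets of $\Omega$, uniformly in $\beta$. Solutions of \eqref{eigen} are continuous on $\overline\Omega$, by the De Giorgi--Nash--Moser theory. Finally, in a ball centered at $0$ we may pass to the radial gauge
\begin{equation}\label{gauge}
A_l(y)=\sum_j\int_0^1tB_{jl}(ty)\,y_j\,dt
\end{equation}
without changing $|u|$.

\begin{lemma}\label{lemma-m}
Suppose that $m(x)\ge\mu$, and let $\widetilde\B(y)=\beta m(x)^{-2}\B(x+y/m(x))$. The following hold with constants depending only on $d$ and $k$, and on $r$ in part (2).
\begin{enumerate}
\item[(1)] We have $\|\widetilde\B\|_{C^1(\b(0,1))}\le C$. There is $c_1\in(0,1)$ such that $m(z)\le2m(x)$ if $|z-x|\le c_1/m(x)$.
\item[(2)] Let $0<r\le1$. There is $T_r$ such that if $m(x)\ge T_r\mu$, then $\int_\b|\widetilde\B|^2\ge c$ for every ball $\b\subset\b(0,1)$ of radius $r$.
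\item[(3)] If $m(x)\ge T_1\mu$ and $\nu(x)\ge1$, then $m(x)\le C\sqrt{\beta|\B(x)|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\max_{|\alpha|\le k}|\partial^\alpha\widetilde\B(0)|=1$, and the derivatives of $\widetilde\B$ of order $k+1$ are bounded by $(\mu/m(x))^{k+3}\le1$. Part (1) follows from Taylor's formula. The Taylor polynomial of degree $k$ satisfies the lower bound in (2), by the equivalence of norms on polynomials, and the remainder is $O(T_r^{-k-3})$. This gives (2). If $\nu(x)\ge1$, then $\rho(x)\ge1/m(x)$, so $|\widetilde\B|\le\frac32|\widetilde\B(0)|$ in $\b(0,1)$. Hence (3) follows from (2).
\end{proof}

\begin{lemma}\label{lemma-nu}
The function $\nu$ is continuous on $\overline\Omega$. If $\nu(x)>0$, then $\rho(x)\ge\sqrt{\nu(x)}/m(x)$, and
\begin{equation}\label{nu-1}
\nu(x)/6\le\nu(z)\le6\nu(x)\qquad\text{for }|z-x|\le\rho(x)/2.
\end{equation}
\end{lemma}

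\begin{proof}
The function $r\sup_{\b(x,r)}|\nabla\B|$ is continuous, and it is strictly increasing in $r$ where it is positive. So $\rho$ is continuous where $\B\ne0$. Since $\rho$ is bounded, $\nu$ is continuous. The lower bound for $\rho$ holds because $\beta|\B|\le m^2$.

If $|z-x|\le\rho(x)/2$, then $|\B(z)-\B(x)|\le|\B(x)|/4$, and \eqref{nu} gives $\rho(z)\ge\rho(x)/2$. If we had $\rho(z)>2\rho(x)$, the same argument with $x$ and $z$ interchanged would give $\rho(x)\ge\rho(z)/2$, which is absurd. Thus $\rho(z)\le2\rho(x)$, and \eqref{nu-1} follows.
\end{proof}

Fix $c_2\in(0,c_1)$ with the following property: if $x,z\in\overline\Omega$, $0<h\le1$ and $|z-x|\le c_2h$, then $x$ and $z$ can be joined in $\overline\Omega$ by a curve of length less than $c_1h$.

\section{Local estimates}\label{sec-3}

The first estimate is crude, but it holds up to the boundary.

\begin{lemma}\label{lemma-crude}
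There exist $\theta\in(0,1)$ and $T_0\ge T_1$, depending only on $\Omega$ and $k$, with the following property. Let $x\in\overline\Omega$, $m(x)\ge T_0\mu$ and $r=c_2/m(x)$. Suppose that either $u$ is a solution in $\b(x,r)\subset\Omega$, or $u$ satisfies \eqref{eigen} and $m(x)\ge T_0\lambda$. Then
\[
|u(x)|\le\theta\sup_{\Omega\cap\b(x,r)}|u|.
\]
\end{lemma}

\begin{proof}
We translate $x$ to $0$ and dilate by $m(x)$, keeping the notation $\Omega,\A,\B,u$ for the rescaled objects. Then $\beta=1$, the field is the one in Lemma \ref{lemma-m}, and the eigenvalue becomes $\lambda'\le1/T_0$. In the first alternative we put $\lambda'=0$. Assume that the supremum is $1$, and let $w=1-|u|^2\ge0$. Testing the equation with $u\phi$, where $\phi\ge0$ is Lipschitz and supported in $\b(0,c_2)$, we obtain
\begin{equation}\label{w}
\int_\Omega\nabla w\cdot\nabla\phi=2\int_\Omega|(D+\A)u|^2\phi-2\lambda'\int_{\partial\Omega}|u|^2\phi\ge-2\lambda'\int_{\partial\Omega}\phi.
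\end{equation}
If $0$ is close to $\partial\Omega$, we flatten the boundary by a bi-Lipschitz map and extend $w$ by even reflection. The extension is a supersolution of a uniformly elliptic equation whose right-hand side is the divergence of a field bounded by $C\lambda'$. Otherwise $w$ is superharmonic in a ball of fixed radius. In both cases the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $c_3\in(0,c_2)$, depending only on $\Omega$ and $k$, such that
\[
\int_{\Omega\cap\b(0,c_3)}w\le C\eta,\qquad\text{where }\eta=w(0)+\lambda'.
\]

Choose a ball $\b$ of fixed radius with $2\b\subset\Omega\cap\b(0,c_3)$, and a cut-off function $\zeta\in C_0^\infty(2\b)$ equal to $1$ on $\b$. By \eqref{w},
\[
2\int\zeta^2|(D+\A)u|^2=-\int w\,\Delta(\zeta^2)\le C\eta.
\]
Since $[D_j+A_j,D_l+A_l]=-iB_{jl}$, integration by parts shows that for real $\phi\in C_0^1(2\b)$,
\[
\Big|\int B_{jl}|u|^2\phi\Big|\le2\int\Big\{|\phi|\,|(D+\A)u|^2+|\nabla\phi|\,|u|\,|(D+\A)u|\Big\}.
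\]
We take $\phi=\zeta^2B_{jl}$, and use Lemma \ref{lemma-m}(1) together with $|u|^2=1-w$. This yields $\int_\b|\B|^2\le C(\eta+\sqrt\eta)$. By Lemma \ref{lemma-m}(2), we conclude that $\eta\ge c$ if $T_0$ is large, where $c$ is independent of $T_0$. Increasing $T_0$ so that $\lambda'\le c/2$, we obtain $|u(0)|^2\le1-c/2$.
\end{proof}

Next, let $\B_0\neq0$ be a constant field with nonzero eigenvalues $\pm ib_j$, $b_j>0$, and put $b_0=\sum b_j$. Let $\A_0$ be its radial gauge and $H_0=(D+\A_0)^2$. Write $y^{(j)}$ for the component of $y$ in the invariant plane belonging to $b_j$, and $y^{(0)}$ for its component in $\ker\B_0$. By Mehler's formula \cite{AHS}, a fundamental solution of $H_0$ with pole at $0$ is
\begin{equation}\label{G0}
G_0(y)=\int_0^\infty(4\pi t)^{-\frac d2}\prod_j\frac{b_jt}{\sinh b_jt}\;e^{-q_t(y)/4}\,dt,\qquad
q_t(y)=\frac{|y^{(0)}|^2}t+\sum_jb_j\coth(b_jt)|y^{(j)}|^2.
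\end{equation}

\begin{lemma}\label{lemma-G}
Let $|\B_0|=1$ and $\Theta(y)=\max\{\sqrt{b_0}\,|y|,\ |\B_0y|^2/4\}$. For $0<\delta<1/2$,
\[
\Gamma(y):=G_0(y)+|(D+\A_0)G_0(y)|\le C|y|^{1-d}e^{-(1-\delta/4)\Theta(y)},
\]
where $C$ depends only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
We have $s/\sinh s\le(1+2s)e^{-s}$, $q_t\ge\max\{|y|^2/t,|\B_0y|^2\}$ and $|\nabla q_t|\le2(1+t^{-1})|y|$. Therefore
\[
\Gamma(y)\le C\int_0^\infty(1+t^{-1})^{\frac d2}\big\{1+(1+t^{-1})|y|\big\}e^{-b_0t-q_t/4}\,dt.
\]
The quantity $b_0t+q_t/4$ is at least $\Theta(y)$, and it is also at least $t+|y|^2/(4t)$. We use the first bound with weight $1-\delta/4$ and the second with weight $\delta/4$, and integrate in $t$.
\end{proof}

\begin{lemma}\label{lemma-fine}
Let $x\in\Omega$ and $\nu=\nu(x)\ge N_0(d,\delta)$. Set $h=(\beta|\B(x)|)^{-1/2}$, $\B_0=\B(x)/|\B(x)|$, $R=\log\nu$, and
\[
F_0(y)=\max\Big\{(1-\tfrac\delta2)\sqrt{b_0}\,|y|,\ \sqrt{R/8}\;|\B_0y|\Big\}.
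\]
If $u$ is a solution in $\Omega$, then
\[
|u(x)|\le\tfrac12\sup_{|y|\le2R}e^{-F_0(y)}|u(x+hy)|.
\]
\end{lemma}

\begin{proof}
Note that $\sqrt{R/8}\,|\B_0y|\le\frac18|\B_0y|^2+\frac R4\le\frac12\Theta(y)+\frac R4$. Hence $F_0\le(1-\frac\delta2)\Theta+\frac R4$ everywhere. If $|y|\ge R$, then $\Theta(y)\ge R$, and so $F_0(y)\le(1-\frac\delta2)\Theta(y)$. By Lemma \ref{lemma-G},
\begin{equation}\label{GF}
\Gamma(y)e^{F_0(y)}\le C|y|^{1-d}e^{-\delta|y|/4}\times
\begin{cases}\nu^{1/4}&\text{for all }y\ne0,\\ 1&\text{for }|y|\ge R.\end{cases}
\end{equation}
In the variable $y$, the field is $\widetilde\B(y)=\B(x+hy)/|\B(x)|$. By \eqref{nu},
\begin{equation}\label{grad}
|\nabla\widetilde\B|\le\tfrac12\nu^{-1/2}\qquad\text{in }\b(0,\sqrt\nu).
\end{equation}
Its radial gauge is $\A_0+\mathbf a$, where $|\mathbf a|+|\nabla\mathbf a|\le C\nu^{-1/2}(1+|y|)^2$. Let $\chi\in C_0^\infty(\b(0,2R))$ equal $1$ on $\b(0,R)$, with first and second derivatives bounded by $C$. Then $(D+\A_0+\mathbf a)^2(\chi G_0)$ is the sum of the Dirac mass at $0$ and a function $\mathcal E$ supported in $\b(0,2R)$, with
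\[
|\mathcal E|\le C\big\{\mathbf 1_{\{|y|\ge R\}}+\nu^{-1/2}(1+|y|)^4\big\}\Gamma.
\]
Pairing this identity with the rescaled solution gives $|u(x)|\le\int|\mathcal E(y)|\,|u(x+hy)|\,dy$. By \eqref{GF}, we have $\int|\mathcal E|e^{F_0}\le C(\nu^{-\delta/4}+\nu^{-1/4})$, which is at most $1/2$ for large $\nu$.
\end{proof}

\section{Pointwise bounds}\label{sec-4}

The next lemma is \cite[Theorem 4.5]{Shen} without its coercivity assumption.

\begin{lemma}\label{lemma-sup}
If $u$ satisfies \eqref{eigen}, then $\max_{\overline\Omega}|u|\le C(1+\lambda)^{\frac{d-1}2}\|u\|_{L^2(\partial\Omega)}$, where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Let $q\ge4$ and $f=|u|^{q/2}$. Testing \eqref{eigen} with $|u|^{q-2}u$, we get $\int_\Omega|\nabla f|^2\le q\lambda\int_{\partial\Omega}f^2$. With all norms taken on $\partial\Omega$, this implies $\|f\|^2_{H^{1/2}}\le Cq(1+\lambda)\|f\|_2^2$. The Nash inequality $\|f\|_2^d\le C\|f\|_{H^{1/2}}^{d-1}\|f\|_1$ now gives
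\[
\|u\|_q\le\{Cq(1+\lambda)\}^{\frac{d-1}q}\|u\|_{q/2}.
\]
We iterate this with $q=4,8,16,\dots$, and then apply the maximum principle to $|u|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-1}]
Let $T=2T_0$. Fix $\ell>2\e$ and put $\Phi=\min\{d_F(\cdot,W),\ell\}$, where $d_F(\cdot,\emptyset)=\infty$. This is a Lipschitz function on $\overline\Omega$. Let $M$ be the maximum of $|u|e^\Phi$. Among the points where it is attained, choose $x_0$ closest to $\partial\Omega$. We shall show that
\begin{equation}\label{claim}
\Phi(x_0)\le2\e.
\end{equation}
It then follows that $W\neq\emptyset$ and $|u|e^\Phi\le e^{2\e}\max|u|$. Letting $\ell\to\infty$ and using Lemma \ref{lemma-sup}, we obtain \eqref{main}.

\medskip
\noindent{\bf Case I.} Suppose that $\nu=\nu(x_0)\ge N/6$. We use the notation of Lemma \ref{lemma-fine} at $x_0$. If $N$ is large, then $2Rh\le\rho(x_0)/2$. We claim that
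\begin{equation}\label{FF}
F(x_0+hz,hy)\le F_0(y)\qquad\text{for }|z|\le2R\text{ and }y\in\R^d.
\end{equation}
Indeed, $\nu(x_0+hz)$ lies between $\nu/6$ and $6\nu$. By \eqref{grad}, $|\widetilde\B(z)-\B_0|\le\sigma:=\nu^{-1/2}\log\nu$. Using Lemma \ref{lemma-m}(3) for the first bound, we see that at $(x_0+hz,hy)$,
\[
F_1\le C\e|y|,\qquad F_2\le(1-\delta)\sqrt{b_0+C\sigma}\,|y|,\qquad F_3\le2\e\sqrt R\,\big(|\B_0y|+\sigma|y|\big).
\]
Since $F_0(y)\ge\frac34|y|$, this gives \eqref{FF} if $\e$ is small, independently of $\delta$, and $N$ is large. Integrating along segments, we obtain $\Phi(x_0)\le\Phi(x_0+hy)+F_0(y)$ for $|y|\le2R$. Lemma \ref{lemma-fine} then gives $M\le M/2$. So this case does not occur.

\medskip
\noindent{\bf Case II.} Suppose that $\nu(x_0)<N/6$ and $m(x_0)<T\mu$. If $x_0\in\partial\Omega$, then $x_0\in W$ and \eqref{claim} holds. If $x_0\in\Omega$, then $F$ vanishes near $x_0$, so $\Phi$ is constant there. The subharmonic function $|u|$ has a local maximum at $x_0$, and is therefore constant near $x_0$. This contradicts the choice of $x_0$.

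\medskip
\noindent{\bf Case III.} Suppose that $\nu(x_0)<N/6$ and $m(x_0)\ge T\mu$. Let $z\in\overline\Omega$ and $|z-x_0|\le c_1/m(x_0)$. Then $m(z)\le2m(x_0)$. Moreover, $\nu(z)<N$. Otherwise Lemma \ref{lemma-nu} would give $\rho(z)\ge\sqrt N/(2m(x_0))\ge2|z-x_0|$, and hence $\nu(x_0)\ge N/6$.

Thus $F(z,v)\le2\e m(x_0)|v|$. By the choice of $c_2$,
\[
|\Phi-\Phi(x_0)|\le2\e\quad\text{on }\overline\Omega\cap\b(x_0,r),\qquad\text{where }r=c_2/m(x_0).
\]
If Lemma \ref{lemma-crude} applied at $x_0$, we would have $M\le\theta e^{2\e}M$, which is false for small $\e$. Hence $\b(x_0,r)$ contains a point $z\in\partial\Omega$, and $m(x_0)<T_0\lambda$. Then $m(z)\le T\lambda$, so $z\in W$, and \eqref{claim} follows.
\end{proof}

\begin{remark}\label{re-int}
If $W$ is replaced by $\partial\Omega$, the proof uses only the first alternative in Lemma \ref{lemma-crude}. Hence every solution $v\in C(\overline\Omega)$ satisfies $|v(x)|\le Ce^{-d_F(x,\partial\Omega)}\max|v|$.
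\end{remark}

To bound $S_\beta(x)$ from below, it is enough to find one solution that is not too small at $x$.

\begin{lemma}\label{lemma-transfer}
Let $\beta\ge1$ and $x\in\Omega$. Suppose that $v\in H^1(\Omega)$ is a solution with $|v(x)|=1$ and
\[
\int_\Omega|(D+\beta\A)v|^2+\int_{\partial\Omega}|v|^2\le M^2.
\]
Then
\[
S_\beta(x)\ge c\,\beta^{1-d}M^{-1}\big(1+2Mp_\beta(x)\big)^{2-2d},
\]
where $p_\beta$ is given by \eqref{p}, and $c$ depends only on $\Omega$ and $\|\A\|_{L^\infty(\Omega)}$.
\end{lemma}

\begin{proof}
Let $(\lambda_j,u_j)$ be solutions of \eqref{eigen} whose traces form an orthonormal basis of $L^2(\partial\Omega)$. Then $v=\sum c_ju_j$, where $\sum(1+\lambda_j)|c_j|^2\le M^2$. Put $\Lambda=(1+2Mp_\beta(x))^2$ and $J=\{j:1+\lambda_j\le\Lambda\}$. The sum over $j\notin J$ is a solution whose boundary norm is at most $M\Lambda^{-1/2}$. Its modulus at $x$ is thus at most $1/2$. Consequently,
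\[
\tfrac12\le\sum_{j\in J}|c_j|\,|u_j(x)|\le M(\#J)^{\frac12}\Lambda^{\frac{d-1}2}S_\beta(x).
\]

It remains to show that $\#J\le C(\beta^2\Lambda)^{d-1}$. Let $f$ belong to the span of $\{u_j\}_{j\in J}$. The diamagnetic and Friedrichs inequalities give $\|f\|^2_{L^2(\Omega)}\le C\Lambda\|f\|^2_{L^2(\partial\Omega)}$. Hence $\|f\|^2_{H^{1/2}(\partial\Omega)}\le C\beta^2\Lambda\|f\|^2_{L^2(\partial\Omega)}$. Divide $\partial\Omega$ into $O(r^{1-d})$ cells of diameter at most $r$ and measure at least $cr^{d-1}$. If $f$ has mean zero on each cell, then $\|f\|^2_{L^2(\partial\Omega)}\le Cr\|f\|^2_{H^{1/2}(\partial\Omega)}$. For $r=c(\beta^2\Lambda)^{-1}$ this forces $f=0$. So $\#J$ does not exceed the number of cells.
\end{proof}

\section{Decay along field lines}\label{sec-5}

In this section $d=2n+1$ and $k=0$. On $\{Y\ne0\}$ we define the $C^1$ vector field
\[
X=\frac{Y}{\sqrt b\,|Y|}.
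\]
The time parameter of an integral curve of $X$ is its length in the metric $\sqrt b\,ds$.

\begin{lemma}\label{lemma-upper}
For every $x\in U$, we have $\limsup_{\beta\to\infty}\beta^{-1/2}\log p_\beta(x)\le-L(x)$.
\end{lemma}

\begin{proof}
Let $0<L'<L(x)$, and let $\gamma$ be the integral curve of $X$ with $\gamma(0)=x$. Choose a compact neighborhood $V\subset U$ of $\gamma([-L',L'])$, and a smooth domain $\Omega'$ with $V\subset\Omega'\Subset\Omega$. Define $F$ relative to $\Omega'$. Then $\nu\ge c\beta$ on $V$. We claim that
\begin{equation}\label{dF}
d_F(x,\partial\Omega')\ge(1-\delta)L'\sqrt\beta\qquad\text{for large }\beta.
\end{equation}
Suppose not. By the definitions of $F_2$ and $F_3$, for some sequence $\beta_j\to\infty$ there are curves $\sigma_j:[0,L']\to V$ from $x$ to $\partial V$ such that
\[
\sqrt{b(\sigma_j)}\,|\sigma_j'|\le1\qquad\text{and}\qquad\int_0^{L'}|\B(\sigma_j)\sigma_j'|\,dt\le C(\log\beta_j)^{-1/2}.
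\]
A subsequence converges uniformly, and its derivatives converge weakly. The limit $\sigma$ satisfies $\B(\sigma)\sigma'=0$ and $\sqrt{b(\sigma)}\,|\sigma'|\le1$. Thus $\sigma'=fX(\sigma)$ with $|f|\le1$, and $\sigma(t)=\gamma(\int_0^tf)$ by uniqueness. This is incompatible with $\sigma(L')\in\partial V$, and \eqref{dF} is proved.

By Remark \ref{re-int}, applied in $\Omega'$, we obtain $p_\beta(x)\le Ce^{-(1-\delta)L'\sqrt\beta}\sup_{\Omega'}p_\beta$. The last factor is bounded, and $\delta$ and $L'$ are arbitrary.
\end{proof}

The lower bound rests on a Liouville theorem.

\begin{lemma}\label{lemma-Liouville}
Let $\B_0$ be a constant field of rank $2n$, and let $e$ be a unit vector in its kernel. Suppose that $\xi\in\R^d$ and $b_0<(\xi\cdot e)^2<b_0+2\min_jb_j$. If $H_0v=0$ and $|v(y)|\le e^{-\xi\cdot y}$ in $\R^d$, then $v=0$.
\end{lemma}

\begin{proof}
Write $y=y'+se$ with $y'\perp e$. Then $H_0=H'-\partial_s^2$, where $H'$ is the Landau Hamiltonian in $\R^{2n}$. The products of $g(y')=\exp(-\frac14\sum b_j|y^{(j)}|^2)$ with polynomials are spanned by eigenfunctions $\psi$ of $H'$ of the same form. The eigenvalues are $E=b_0+2\sum\alpha_jb_j$, where the $\alpha_j$ are nonnegative integers.

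The function $v_\psi(s)=\int v\,\overline\psi\,dy'$ satisfies $v_\psi''=Ev_\psi$ and $|v_\psi(s)|\le Ce^{-(\xi\cdot e)s}$ on $\R$. Since $E\ne(\xi\cdot e)^2$, it vanishes. So, for each $s$, all moments of $v(\cdot+se)g$ are zero. The Fourier transform of this function is entire, and hence $v=0$.
\end{proof}

Let $G_\beta(y,x)$ be the Green function of $(D+\beta\A)^2$ in $\R^d$, that is, the time integral of its heat kernel. It is Hermitian, and $|G_\beta(y,x)|\le C|x-y|^{2-d}$ by the diamagnetic inequality.

\begin{lemma}\label{lemma-lower}
Let $\gamma:[0,L']\to\{Y\ne0\}$ be an injective integral curve of $X$ or of $-X$, with $\gamma(0)=x$. Let $O$ be an open neighborhood of $\gamma(L')$, and let $\delta>0$. For all large $\beta$ there is $y_\beta\in O$ such that
\[
|G_\beta(y_\beta,x)|\ge e^{-(1+\delta)L'\sqrt\beta}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $X$. For small $\eta$, its flow provides $C^1$ coordinates $(t,z)\in[-\eta,L']\times\{|z|\le\eta\}$ on a closed tube $\mathcal T\subset\{Y\ne0\}$. Here $X=\partial_t$, $x=(0,0)$, and the end $\{t=L'\}$ lies in $O$. Decreasing $\delta$, we may assume that $(1+\delta)^2b<b+2\min_jb_j$ on $\mathcal T$. Let
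\[
\phi=(1+\delta)t-K|z|^2,\qquad\text{where }K\eta^2>(1+\delta)L'.
\]
Then $\phi<0$ on $\partial\mathcal T\setminus\{t=L'\}$. Also, $e\cdot\nabla\phi=(1+\delta)\sqrt b$ on $\mathcal T$, where $e=Y/|Y|$. Put $w=\beta^{1-d/2}G_\beta(\cdot,x)$. Let $M_\beta$ be the maximum of $|w|e^{\sqrt\beta\phi}$ on $\mathcal T\setminus\b(x,\beta^{-1/2})$, and let $y_\beta$ be a point where it is attained.

We first show that $M_\beta\to\infty$. In the radial gauge, the functions $w(x+y/\sqrt\beta)$ are bounded by $C|y|^{2-d}$. They are fundamental solutions for potentials that converge in $C^1_{\rm loc}$ to $\A_0$, where $\B_0=\B(x)$. Any limit differs from $G_0$ by an entire solution tending to zero at infinity, and so equals $G_0$ by the maximum principle. Thus they converge to $G_0$, locally uniformly away from $0$.

In \eqref{G0} we use $\sinh r\le re^r$ and integrate over a unit interval starting at $s/(2\sqrt{b_0})$. This gives $G_0(se)\ge cs^{-d/2}e^{-\sqrt{b_0}s}$ for $s\ge1$. Therefore
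\[
\liminf_{\beta\to\infty}M_\beta\ge cs^{-d/2}e^{\delta\sqrt{b_0}s}\qquad\text{for every }s\ge1,
\]
and $M_\beta\to\infty$. Since $|w(y_\beta)|\le C$, we deduce that $\sqrt\beta\,\phi(y_\beta)\to+\infty$. In particular, $\sqrt\beta\,|y_\beta-x|\to\infty$.

Suppose that a subsequence of $y_\beta$ converges to an interior point $y_*$ of $\mathcal T$. Consider $v_\beta(y)=w(y_\beta+y/\sqrt\beta)/w(y_\beta)$, in the radial gauge. On each compact set, for large $\beta$, it is a solution of the rescaled equation, and
\[
|v_\beta(y)|\le\exp\big\{\sqrt\beta\,\big(\phi(y_\beta)-\phi(y_\beta+y/\sqrt\beta)\big)\big\}\to e^{-\nabla\phi(y_*)\cdot y}.
\]
By interior estimates, a subsequence converges to an entire solution $v$ for the constant field $\B(y_*)$. It satisfies $|v(0)|=1$ and $|v(y)|\le e^{-\nabla\phi(y_*)\cdot y}$. This contradicts Lemma \ref{lemma-Liouville}.

Hence every limit point of $y_\beta$ lies on $\partial\mathcal T$. As $\phi\ge0$ at such a point, it lies on $\{t=L'\}$. So $y_\beta\in O$ for large $\beta$, and $|w(y_\beta)|=M_\beta e^{-\sqrt\beta\phi(y_\beta)}\ge e^{-(1+\delta)L'\sqrt\beta}$.
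\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-2}]
Since $S_\beta\le p_\beta$, the upper bound follows from Lemma \ref{lemma-upper}. This also settles the case $L(x)=\infty$.

Suppose that a half line realizing $L(x)$ leaves $\overline\Omega$ as in the statement. For $L'$ slightly larger than $L(x)$, the corresponding curve $\gamma$ is injective on $[0,L']$ and $\gamma(L')\notin\overline\Omega$. Apply Lemma \ref{lemma-lower} with a set $O$ at positive distance from $\overline\Omega$, and let
\[
v=G_\beta(\cdot,y_\beta)/G_\beta(x,y_\beta).
\]
This is a solution in a fixed neighborhood of $\overline\Omega$, where it is bounded by $Ce^{(1+\delta)L'\sqrt\beta}$. By the Caccioppoli inequality, Lemma \ref{lemma-transfer} applies with $M=Ce^{(1+\delta)L'\sqrt\beta}$. Together with Lemma \ref{lemma-upper}, it gives
\[
\liminf_{\beta\to\infty}\frac{\log S_\beta(x)}{\sqrt\beta}\ge-(1+\delta)L'-(2d-2)\big\{(1+\delta)L'-L(x)\big\}.
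\]
Letting $\delta\to0$ and $L'\to L(x)$, we obtain \eqref{exact}.

It remains to see that the other points of $U$ form a null set. The flow $\varphi_t$ of $Y$ preserves volume, and $Y$ has compact support. By the Poincar\'e recurrence theorem, almost every $x\in U$ is recurrent in both time directions. If a half orbit of such a point stays in $\Omega$, it spends an infinite time near $x$, and $\int\sqrt b\,ds=\infty$ along it.

A half orbit that does not stay in $\Omega$ first meets $\partial\Omega$ at a point $P$ with $Y(P)\ne0$. If $\partial\Omega$ has a tangent plane at $P$ and $Y(P)$ is transversal to it, the orbit leaves $\overline\Omega$ immediately. The map $(P,t)\mapsto\varphi_t(P)$ is locally Lipschitz on $\partial\Omega\times\R$, and its Jacobian is the absolute value of the normal component of $Y(P)$. By the area formula, the orbits through the remaining boundary points fill a null set.
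\end{proof}

\section{Invertible fields}\label{sec-6}

In this section $d=2n$. We first treat fields that are exponentially close to polynomials.

\begin{lemma}\label{lemma-analytic}
Let $\B_0$ be a constant field with $|\B_0|+|\B_0^{-1}|\le K_0$. There exist $\eta,c,C>0$, depending only on $d$ and $K_0$, with the following property. Let $\nu\ge1$, and let $\P$ be a real closed $2$-form with polynomial coefficients such that
\[
|\P-\B_0|\le\eta\ \text{ in the unit ball of }\C^d,\qquad|\B-\P|\le e^{-\nu}\ \text{ in }\b(0,1).
\]
If $(D+\nu\A)^2u=0$ and $|u|\le1$ in $\b(0,1)$, then $|u(0)|\le Ce^{-c\nu}$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We pass to Darboux coordinates. Let $\mathbf a$ be the radial gauge of $\P-\B_0$, let $\P_t=\B_0+t(\P-\B_0)$, and define $V_t$ by $\iota_{V_t}\P_t=-\mathbf a$. For small $\eta$, the time-one map $\varphi$ of $V_t$ is holomorphic in the complex ball of radius $1/2$, and is within $C\eta$ of the identity there. It fixes $0$, is real at real points, and satisfies $\varphi^*\P=\B_0$.

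We compose $\varphi$ with a linear map that reduces $\B_0$ to a small multiple of the standard symplectic form. Let $J$ be the standard complex structure on $\R^{2n}$. In the new variable $y$, after a change of gauge, the equation reads
\begin{equation}\label{weak}
\int g\,(\Pi+\mathbf e)u\cdot\overline{(\Pi+\mathbf e)\phi}=0\quad\text{for }\phi\in H_0^1(\b(0,1)),\qquad\Pi=D+\tfrac{\nu'}2Jy.
\end{equation}
Here $c\nu\le\nu'\le C\nu$ and $|\mathbf e|\le C\nu e^{-\nu}$. The matrix $g$ is real, symmetric and uniformly positive on $\b(0,1)$. It is holomorphic and bounded by $C$ in the complex ball of radius $3$.

\medskip
\noindent{\bf Step 2.} Let $R_\theta=e^{\theta J}$. For a function $f$, a vector field $Z$ and the matrix $g$, let $f_l$, $Z_l$ and $g_l$ be the $l$-th Fourier coefficients in $\theta$ of
\[
f(R_\theta y),\qquad R_{-\theta}Z(R_\theta y),\qquad R_{-\theta}\,g(R_\theta y)R_\theta.
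\]
Different modes are orthogonal on balls and shells centered at $0$. We have $(\Pi f)_l=\Pi f_l$, $(gZ)_l=\sum_jg_jZ_{l-j}$, and
\begin{equation}\label{mode}
Jy\cdot\Pi f_l=\big(l+\tfrac{\nu'}2|y|^2\big)f_l.
\end{equation}
Shifting $\theta$ to $\theta\pm i$ shows that $|g_j|\le Ce^{-|j|}$ on $\b(0,1)$. For a small constant $\e_1$, define
\[
\psi_l(y)=\e_1\max\{|l|,\ \nu'|y|^2/4\}.
\]
Where $\nabla\psi_l\ne0$, we have $|l|\le\nu'|y|^2/4$, and \eqref{mode} gives $|\Pi f_l|\ge\nu'|y||f_l|/4$. Hence
\begin{equation}\label{psi}
|\nabla\psi_l|\,|f_l|\le2\e_1|\Pi f_l|\qquad\text{and}\qquad|\psi_l-\psi_{l-j}|\le\e_1|j|.
\end{equation}
Let $\mathcal W$ be the self-adjoint operator that multiplies the $l$-th mode of a function or vector field by $e^{-\psi_l}$.

\medskip
\noindent{\bf Step 3.} Let $\chi\in C_0^\infty(\b(0,1))$ be radial and equal to $1$ on $\b(0,1/2)$. Put
\[
f=\chi u,\qquad Z=\mathcal W\Pi f,\qquad\phi=\mathcal W^2f.
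\]
With $\|\cdot\|$ denoting the $L^2$ norm, \eqref{psi} shows that $\Pi\phi=\mathcal W(Z+Z')$, where $\|Z'\|\le4\e_1\|Z\|$. It also shows that $\mathcal Wg\Pi f=gZ+Z''$, where
\[
\|Z''\|\le C\sum_j\big(e^{\e_1|j|}-1\big)e^{-|j|}\|Z\|\le C\e_1\|Z\|.
\]
Thus, if $\e_1$ is small,
\[
c\|Z\|^2\le\operatorname{Re}\int g\,\Pi f\cdot\overline{\Pi\phi}
=\operatorname{Re}\int\Big\{g\,\Pi u\cdot\overline{\Pi(\chi\phi)}+g\,uD\chi\cdot\overline{\Pi\phi}-g\,\Pi u\cdot\overline{\phi D\chi}\Big\}.
\]
By the Caccioppoli inequality, $\Pi u$ is bounded in $L^2(\operatorname{supp}\chi)$. Hence $\|\Pi f\|+\|\phi\|+\|\Pi\phi\|\le C$. In view of \eqref{weak}, the first term on the right contributes $O(\nu e^{-\nu})$. The other two are supported in the shell $1/2\le|y|\le1$. There $\psi_l\ge\e_1\nu'/16$ for all $l$, so $\phi$ and $\Pi\phi$ are $O(e^{-\e_1\nu'/8})$ in $L^2$ of the shell. We conclude that $\|Z\|\le Ce^{-c\nu}$.

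\medskip
\noindent{\bf Step 4.} Let $0<r\le\frac12\nu^{-1/2}$. By \eqref{mode} with $l=0$, the $L^2$ norm of $f_0$ on $\{r/2<|y|<r\}$ is at most $Cr^{-1}e^{-c\nu}$. The potential in \eqref{weak} is $O(\nu)$, so interior estimates at the scale $1/\nu$ give $|u(y)-u(0)|\le C(\nu|y|)^{1/2}$. Since $f_0(y)$ is an average of $u$ over a circle of radius $|y|$, it follows that
\[
|u(0)|\le C(\nu r)^{1/2}+Cr^{-1-d/2}e^{-c\nu}.
\]
It remains to take $r=c'e^{-c'\nu}$ with $c'$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-3}]
Let $r_\beta=c_0\,\omega(\beta)/\beta$, where $c_0\le1$ is a small constant. We claim that for large $\beta$ and every bounded solution $u$,
\begin{equation}\label{local}
|u(x)|\le Ce^{-c\beta r^2}\sup_{\b(x,r)}|u|\qquad\text{if }r\le r_\beta\text{ and }\b(x,r)\subset\Omega.
\end{equation}
We may assume that $\nu=\beta r^2\ge1$. After rescaling to the unit ball, the field strength is $\nu$ and the field is $\widetilde\B(y)=\B(x+ry)$. Let $\P$ be the Taylor polynomial of $\widetilde\B$ of degree $q-1$ at $0$; it is a closed form. It suffices to verify the hypotheses of Lemma \ref{lemma-analytic} with $\B_0=\B(x)$.

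In case (a), fix $q>2K^2+1$. Then $|\P-\B_0|\le C_qr\le\eta$ and $|\widetilde\B-\P|\le C_qr^q\le\beta^{-K^2}\le e^{-\nu}$ for large $\beta$.

In case (b), take $q=\lceil\nu\rceil$. For $1\le j<q$, the homogeneous term of degree $j$ is bounded on the complex unit ball by $C_0\kappa^j$, where $\kappa=Crq^{s-1}$. On the real unit ball, the remainder is at most $C_0\kappa^q$. Since
\[
\kappa\le C\beta^{s-1}r^{2s-1}\le Cc_0^{2s-1},
\]
the hypotheses hold if $c_0$ is small. This proves \eqref{local}.

If $t\le r_\beta$, we use \eqref{local} with $r=t$. If $t>r_\beta$, we apply it $\lfloor t/r_\beta\rfloor$ times with $r=r_\beta$. For large $\beta$, each application gains a factor $e^{-c\beta r_\beta^2/2}$, and the total gain is at least $e^{-c\beta r_\beta t/4}$. In both cases \eqref{even} follows from Lemma \ref{lemma-sup}.
\end{proof}

\section{Some examples}\label{sec-7}

\noindent{\bf Slow decay in even dimensions.}

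Let $d=2n$ and $p=n/2$. Fix $s\ge1$ and $\chi\in C_0^\infty((-1,1))$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{lemma-ODE}
Let $\tau$ be large and $1\le w\le\tau^s$. There is $\alpha\in\C$, $|\alpha|\le e^{-\tau^2/2}$, such that, with $q(t)=\chi(t/w)\operatorname{Re}(\alpha e^{2i\tau t})$, the equation
\begin{equation}\label{ODE}
-f''+(t+q(t)+i\tau)^2f+(n-1)f=0
\end{equation}
has a solution satisfying $c(1+|t|)^{-p}e^{-t^2/2}\le|f(t)|\le Ce^{-t^2/2}$ on $\R$.
\end{lemma}

\begin{proof}
Let $E(z)=D_{-p}(\sqrt2z)$, where $D_{-p}$ is the parabolic cylinder function. Then $E''=(z^2+n-1)E$. By \cite[\S12.9]{NIST},
\[
E(z)=(\sqrt2z)^{-p}e^{-z^2/2}\big(1+O(|z|^{-2})\big)\qquad\text{for }\operatorname{Re}z\ge0.
\]
The functions $f_\pm(t)=E(\pm(t+i\tau))/E(\pm i\tau)$ solve \eqref{ODE} with $q=0$. They satisfy $f_\pm(0)=1$ and
\begin{equation}\label{fpm}
f_\pm(t)=e^{-t^2/2-i\tau t}(1-it/\tau)^{-p}\big(1+O(\tau^{-2})\big)\qquad\text{for }\pm t\ge0.
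\end{equation}
Their Wronskian is $-2E(0)E'(0)/(E(i\tau)E(-i\tau))=O(\tau^{2p}e^{-\tau^2})$.

Let $|\alpha|\le e^{-\tau^2/2}$ and $V=2(t+i\tau)q+q^2$. On $\{\pm t\ge0\}$, let $f_\pm\phi_\pm$ be the solution of \eqref{ODE} with $\phi_\pm=1$ for $\pm t\ge w$. Then
\[
\phi_\pm'(t)=-f_\pm(t)^{-2}\int_t^{\pm w}Vf_\pm^2\phi_\pm.
\]
By \eqref{fpm}, $|f_\pm(t')|\le C|f_\pm(t)|$ whenever $\pm t'\ge\pm t\ge0$. Hence $\sup|\phi_\pm-1|\le Cw^2\|V\|_\infty\sup|\phi_\pm|$, and so $\phi_\pm=1+O(\tau^{-1})$.

The Wronskian of $f_+\phi_+$ and $f_-\phi_-$ at $0$ is a continuous function of $\alpha$. It equals
\[
O(\tau^{2p}e^{-\tau^2})+\phi_-(0)\int_0^wVf_+^2\phi_++\phi_+(0)\int_{-w}^0Vf_-^2\phi_-.
\]
Now $V=2i\tau q+O((1+|t|)|\alpha|)$ and $\phi_\mp(0)f_\pm^2\phi_\pm=e^{-t^2}\{e^{-2i\tau t}+O((1+|t|)/\tau)\}$. After one integration by parts in the term containing $\overline\alpha$, the Wronskian becomes
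\[
i\tau\alpha\int\chi(t/w)e^{-t^2}dt+O(|\alpha|)+O(\tau^{2p}e^{-\tau^2}).
\]
On the circle $|\alpha|=e^{-\tau^2/2}$, the first term dominates. The winding number is therefore one, and the Wronskian vanishes at some $\alpha$ inside the circle. For this $\alpha$ the two solutions match, up to a factor close to $1$. The bounds follow from \eqref{fpm}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-4}]
Assume that $x=0$ and $\overline\Omega\subset\b(0,R)$. We use potentials of the form
\[
\A=\big(x_1+a(x_1)\big)dx_2+\tfrac12\sum_{j=2}^n\big(x_{2j-1}dx_{2j}-x_{2j}dx_{2j-1}\big).
\]
The field is invertible if $|a'|<1$.

For $s=1$, take $a=0$. In the radial gauge, the radial solution of $\Delta v=\beta^2|x|^2v/4$ with $v(0)=1$ solves the magnetic equation, and $0<v\le e^{\beta|x|^2/4}$. Lemma \ref{lemma-transfer} gives $S_\beta(0)\ge e^{-C\beta}$.

In the remaining cases we choose $\beta_1<\beta_2<\cdots$ inductively, each sufficiently large in terms of its predecessors. In case (a) we require $h(\beta_j)\ge j$, and set
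\[
\tau_j^2=j\log\beta_j,\qquad w_j=1.
\]
In case (b), with $s>1$, we take $\chi$ to be Gevrey of order $(s+1)/2$, and set
\[
\tau_j=\beta_j^{\frac1{4s-2}},\qquad w_j=\tau_j^s.
\]
In both cases $w_j^2\le\tau_j\sqrt{\beta_j}$, and we may arrange that $\tau_j/\sqrt{\beta_j}$ and $w_j/\sqrt{\beta_j}$ are as small as we wish. Let $q_j,f_j$ be given by Lemma \ref{lemma-ODE}. Put
\[
t_j=\sqrt{\beta_j}\,x_1-2w_j,\qquad a_j(x_1)=\beta_j^{-1/2}q_j(t_j),\qquad a=\sum_ja_j.
\]
Note that $a_j$ is supported in $\{x_1\ge w_j/\sqrt{\beta_j}\}$.

We check the regularity of $a$. In case (a), $\|a_j\|_{C^j}\le C_j\tau_j^j\beta_j^{-1/2}\le4^{-j}$ for large $\beta_j$. In case (b), we have $\tau\sqrt\beta=\tau^{2s}$ and $\sqrt\beta/w=\tau^{s-1}$, where the index $j$ is omitted. By Leibniz's rule and the inequality $\tau^{2l}\le(8s)^l\,l!\,e^{\tau^2/(8s)}$,
\[
|a_j^{(r)}|\le C^{r+1}e^{-\tau^2/2}\sum_{l=0}^r\binom rl\tau^{2sl}\,\tau^{(s-1)(r-l)}\big((r-l)!\big)^{\frac{s+1}2}\le C^{r+1}(r!)^se^{-\tau^2/4}.
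\]
Thus $a$ is smooth, or Gevrey of order $s$, and $|a'|\le1/2$.

Let $x''=(x_3,\dots,x_d)$ and
\[
v_j=\frac{f_j(t_j)}{f_j(-2w_j)}\exp\Big\{-(\tau_j+2iw_j)\sqrt{\beta_j}\,x_2-\tfrac14\beta_j|x''|^2\Big\}.
\]
By \eqref{ODE}, this is a solution for $\beta=\beta_j$ when $a$ is replaced by $a_j$. Moreover, $v_j(0)=1$, and in $\b(0,R)$ we have
\[
|v_j|\le\exp\big\{C\tau_j\sqrt{\beta_j}-t_j^2/2\big\},\qquad
|(D+\beta_j\A)^2v_j|\le C\beta_j^2\,|v_j|\sum_{l\ne j}|a_l|.
\]
On the supports of $a_1,\dots,a_{j-1}$ we have $t_j^2\ge c_j\beta_j$, where $c_j>0$ is fixed before $\beta_j$ is chosen. For $l>j$ we may arrange that $|a_l|\le2^{-l}e^{-\beta_{l-1}}$. So the sequence can be chosen such that $(D+\beta_j\A)^2v_j\to0$ uniformly in $\b(0,R)$.

We remove this error by solving a Dirichlet problem in $\b(0,R)$. By Kato's inequality, the correction tends to zero uniformly. We thus obtain solutions in $\b(0,R)$ whose moduli are at least $1/2$ at the origin and at most $\exp(C\tau_j\sqrt{\beta_j})$ everywhere. Since $p_\beta(0)\le C$, the Caccioppoli inequality and Lemma \ref{lemma-transfer} give
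\[
S_{\beta_j}(0)\ge\exp\big\{-C\tau_j\sqrt{\beta_j}\big\}.
\]
In case (a), $C\tau_j\le h(\beta_j)\sqrt{\log\beta_j}$ for large $j$. In case (b), $\tau_j\sqrt{\beta_j}=\beta_j^{s/(2s-1)}$.
\end{proof}

\medskip
\noindent{\bf A constant field in a ball.}

Let $\Omega$ be the unit ball of $\R^3$ and $\operatorname{curl}\A=(0,0,1)$ near $\overline\Omega$. Every field line through $\Omega$ crosses the sphere transversally. By Theorem \ref{thm-2}, for every $x\in\Omega$,
\[
S_\beta(x)=\exp\Big\{-\sqrt\beta\,\Big(\sqrt{1-x_1^2-x_2^2}-|x_3|+o(1)\Big)\Big\}.
\]
The exponent given by \eqref{Shen} is of order $\sqrt\beta\,(1-|x|)$. Near the equator, no choice of constant in it yields the true rate.

\medskip
\noindent{\bf A field vanishing on a line.}

Let $d=2$, $\kappa\ge1$, and $\A=(0,x_1^{\kappa+1})$ near $\overline\Omega$. On the line $\{x_1=0\}$ we have $\nu=0$ and, with $k=\kappa$, $m\approx\beta^{1/(\kappa+2)}$. Christ \cite{Christ-1} proved that there exist $\zeta\in\C$ and a bounded function $f\ne0$ with $-f''+(t^{\kappa+1}-\zeta)^2f=0$ on $\R$. Then
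\[
v(x)=f\big(\beta^{\frac1{\kappa+2}}x_1\big)\exp\big\{-i\zeta\beta^{\frac1{\kappa+2}}x_2\big\}
\]
is a solution. Let $\b\Subset\Omega$ be a ball centered on the line. By Lemma \ref{lemma-transfer},
\[
\sup_\b S_\beta\ge\exp\big\{-C\beta^{\frac1{\kappa+2}}\big\}
\]
for large $\beta$. Thus the order of $F_1$ cannot be improved either.

\end{document}
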